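\documentclass[10pt, letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Ten{\mathrm{Ten}}
\newcommand\Ind{\mathrm{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\textbf{Tensor Induction and the Orthogonal Units of the Trivial Source Ring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\textbf{Abstract.}
Carman computed tensor induction along right-free bisets on the ghost ring of the trivial source ring, and deduced that the units and the orthogonal units of this ring form inflation functors.
We extend his theorem to all bisets whose right stabilizers are $p$-groups, and show that this range is optimal.
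We then use tensor induction to determine the orthogonal unit group for every finite group and every prime.
It is the direct product of an elementary abelian 2-group, whose rank we compute, and one explicit group of linear characters for each conjugacy class of $p$-subgroups.
As an application we find the kernel and cokernel of the Lefschetz homomorphism on endotrivial complexes in all cases.

\section{Introduction}\label{Intro}

The problem behind this article is to find the orthogonal units, that is, the units of finite order, of the trivial source ring $T_k(G)$ of a finite group $G$ over a field $k$ of characteristic $p$.
We write $O_k(G)$ for the group they form.
Carman approached the problem in \cite{Carman} through tensor induction.
His main theorem, \cite[Theorem 8.1]{Carman}, describes on ghost rings the multiplicative map attached to a right-free biset.
He used it to make $T_k(-)^\times$ and $O_k(-)$ into inflation functors.
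He determined the orthogonal units of the Brauer character ring, but not those of $T_k(G)$.

The closest later work is due to Boltje and Carman \cite{BC}.
They showed that $O_k(G)$ is the product of two groups: the units of the Burnside ring of the fusion system of $G$, and the solutions of a system of coherence equations among linear characters of the groups $N_G(P)/P$.
The first factor is $\{\pm1\}$ for odd $p$.
For $p=2$ it was found by Bouc \cite{BoucUnits} when $G$ is a 2-group, and by Barsotti and Carman \cite{BarCar} when the Sylow 2-subgroups are abelian.
Mazza and Miller \cite{MM} studied, for several families of groups, which orthogonal units come from endotrivial complexes.
To our knowledge neither factor has been determined in general.

We determine both.
For a $p$-subgroup $P$ of $G$, let $N^0_G(P)$ be the subgroup generated by those elements of $N_G(P)$ that fix a nonidentity element of $P/\Phi(P)$.
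We construct an isomorphism
\begin{equation}\label{answer}
O_k(G)\ \cong\ (\Z/2\Z)^{r}\times\prod_{P}\Hom\big(N_G(P)/N^0_G(P),\,k^\times\big),
\end{equation}
where $P$ runs over the $p$-subgroups of $G$ up to conjugacy.
Here $r=1$ if $p$ is odd, and for $p=2$ the number $r$ is an explicit alternating count of real characters of 2-subgroups.

Section \ref{Rings} recalls the trivial source ring and its ghost ring.
In Section \ref{Tensor} we extend Carman's theorem from right-free bisets to bisets whose right stabilizers are $p$-groups.
Theorem \ref{tensor} also shows that these are exactly the bisets $U$ for which the multiplicative map of Burnside rings descends to trivial source rings, both for $U$ and for its products with cyclic groups.
The new maps compose up to a Frobenius twist, which disappears over $\F_p$ and cannot be removed over larger fields.
A twist of the same kind was found for Dade groups by Bouc and Th\'evenaz \cite{BT}.

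Section \ref{Families} sets up notation for the transfer.
In Section \ref{Orth} we solve the coherence equations by tensor inducing explicit units from normalizers of $p$-subgroups.
This gives Theorem \ref{main}, our main result on orthogonal units.
Section \ref{Signs} computes $r$ and completes the proof of (\ref{answer}).

Finally, in Section \ref{Endo} we show that the cokernel of the Lefschetz homomorphism is the product of the factors of (\ref{answer}) with $P$ noncyclic.
This is the exact criterion for surjectivity that \cite{MM} left open for odd $p$, and it answers the question asked there for $k=\F_2$.

{\bf Notation and Conventions.}
Groups and bisets are finite, and modules are finitely generated.
We fix a prime $p$, an algebraic closure $F$ of $\F_p$, and a subfield $k$ of $F$.
A homomorphism into $F^\times$ is identified with its Brauer character.
The set of $p$-subgroups of $G$, including the trivial one, is $s_p(G)$, and $\Phi(P)$ is the Frattini subgroup of $P$.
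An element $x$ has $p$-part $x_p$ and $p'$-part $x_{p'}$.
For a $(G,H)$-biset $U$, an element $u\in U$ and a subgroup $S\leq G$, we put
$$H_u=\{h\in H:uh=u\},\qquad S^u=\{h\in H:uh\in Su\}.$$
A sum or product indexed by a set of orbits is taken over representatives.

\section{The Trivial Source Ring and its Ghost Ring}\label{Rings}

A $kG$-module $M$ is a trivial source module, or $p$-permutation module, if it has a $P$-stable basis for each $P\in s_p(G)$.
Given such a basis, the Brauer map $M^P\to M(P)$ identifies the Brauer construction $M(P)$ with the span of the $P$-fixed basis elements, by discarding the other coordinates \cite{Broue}.
It follows that there are natural isomorphisms $(M\otimes M')(P)\cong M(P)\otimes M'(P)$, and $M(P)(Q/P)\cong M(Q)$ for $p$-subgroups $P\trianglelefteq Q$.
The split Grothendieck ring of these modules is $T_k(G)$.
Since there are no Schur indices in characteristic $p$, it is the subring of $T_F(G)$ fixed by $\mathrm{Gal}(F/k)$.

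Let $\mathscr T_p(G)$ be the set of pairs $(P,s)$ with $P\in s_p(G)$, $s\in N_G(P)$, and $sP$ of order prime to $p$.
For $a\in T_F(G)$, let $a(P,s)$ be the value at $sP$ of the Brauer character of $a(P)$.
Choose an integer $m$ prime to $p$ and divisible by the $p'$-parts of the orders of the groups in question, and a primitive $m$th root of unity $\zeta$.
For $i$ prime to $m$, let $\delta_i$ be the automorphism $\zeta\mapsto\zeta^i$ of $\Z[\zeta]$.
The ghost ring $\tilde T_F(G)$ consists of the conjugation invariant functions $z:\mathscr T_p(G)\to\Z[\zeta]$ that depend only on $(P,sP)$ and satisfy $z(P,s^i)=\delta_i(z(P,s))$.
The values $a(P,s)$ embed $T_F(G)$ in $\tilde T_F(G)$ as a subring of finite index, and duality becomes complex conjugation.
The torsion units are exactly the units whose inverse is their dual.
For these facts see \cite[Sections 3 and 11]{Carman}, where $(P,s)$ is written as $(P\langle s\rangle,sP)$.

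For a power $n$ of $p$, the Frobenius twist is given by $(\Psi^nz)(P,s)=z(P,s^n)$.
It is the identity on $T_{\F_p}(G)$.

Linearization is a ring morphism $l_G:B(G)\to T_k(G)$ from the Burnside ring, and $l_G(b)(P,s)$ is the mark $|b^{P\langle s\rangle}|$.
Every $(G,H)$-biset $U$ defines a multiplicative map $B(U):B(H)\to B(G)$, with marks
\begin{equation}\label{marks}
|B(U)(b)^S|=\prod_{u\in S\backslash U/H}|b^{S^u}|,
\end{equation}
and these maps make $B(-)^\times$ a biset functor \cite[Section 11.2]{BoucBook}.

\section{Tensor Induction for Admissible Bisets}\label{Tensor}

We call a $(G,H)$-biset $U$ \emph{admissible} if $H_u$ is a $p$-group for every $u\in U$.
Let $U$ be admissible, and let $M$ be a trivial source $kH$-module.
For $x\in U/H$, let $M_x$ be the space of symbols $[u,m]$ with $u\in x$ and $m\in M(H_u)$, subject to $[uh,m]=[u,hm]$.
As $H_u$ acts trivially on $M(H_u)$, the map $m\mapsto[u,m]$ is an isomorphism $M(H_u)\to M_x$ for each $u\in x$.
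The rule $g[u,m]=[gu,m]$ lets $G$ permute the spaces $M_x$, so
$$t_U(M):=\bigotimes_{x\in U/H}M_x$$
is a $kG$-module.
The stabilizer $G_x$ of $x=uH$ acts on $M(H_u)$ through the homomorphism $G_x\to N_H(H_u)/H_u$ that sends $g$ to $hH_u$ when $gu=uh$.
Hence $M_x$ is a trivial source $kG_x$-module.
For $P\in s_p(G)$, choose a $P_x$-stable basis of $M_x$ for one $x$ in each $P$-orbit and translate it by $P$.
The resulting tensors form a $P$-stable basis, so $t_U(M)$ is a trivial source module.
For right-free $U$ this is the usual tensor induction, and for deflation by a normal $p$-subgroup it is the Brauer construction.

Now let $(P,s)\in\mathscr T_p(G)$ and $u\in U$.
The homomorphism above maps $P_{uH}$ onto $P^u/H_u$, so $P^u$ is a $p$-group.
Let $e_u$ be the least positive integer with $s^{e_u}u\in PuH$.
Choose $h_u\in H$ with $s^{e_u}u\in Puh_u$, and put $f_u=|PuH/H|$, a power of $p$.
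For $z\in\tilde T_F(H)$ we define
\begin{equation}\label{ghost}
\tilde T(U)(z)(P,s)=\prod_{u\in P\langle s\rangle\backslash U/H}z\big(P^u,h_u^{f_u}\big).
\end{equation}
When $U$ is right-free, this is the formula of \cite{Carman}.

\begin{theorem}\label{tensor}
Let $U$ be a $(G,H)$-biset.
\begin{enumerate}
\item If $U$ is admissible, then $\tilde T(U):\tilde T_F(H)\to\tilde T_F(G)$ is multiplicative, preserves duals, and is algebraic of degree $|U/H|$.
For every $k$ it restricts to a map $T(U):T_k(H)\to T_k(G)$ with $T(U)([M])=[t_U(M)]$ and $T(U)\circ l_H=l_G\circ B(U)$.
No other multiplicative map of ghost rings agrees with it on $T_F(H)$.
\item If $U$ and the $(H,K)$-biset $V$ are admissible, then so is $W=U\times_HV$.
The number $n(w)=|H_uvK/K|$, for $w=(u,v)\in W$, takes a constant value $n_i$ on each $(G,K)$-orbit $W_i$, and
$$\tilde T(U)\big(\tilde T(V)(z)\big)=\prod_i\tilde T(W_i)(\Psi^{n_i}z).$$
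\item If $U$ is not admissible, then there is a prime $q$ such that, for the $(G\times C_q,H\times C_q)$-biset $U'=U\times C_q$, no function $f:T_k(H\times C_q)\to T_k(G\times C_q)$ satisfies $f\circ l_{H\times C_q}=l_{G\times C_q}\circ B(U')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) to (c) prove the first statement, and parts (d) and (e) the other two.
Throughout, $(P,s)\in\mathscr T_p(G)$ and $E=P\langle s\rangle$.

(a) We check that (\ref{ghost}) defines an element of the ghost ring.
The element $s$ acts on the right $H$-set $P\backslash U$ as an automorphism of order prime to $p$, and $P^u$ is the stabilizer of the point $Pu$.
Since $s^{e_u}Pu=Puh_u$, the element $h_u$ normalizes $P^u$, and its coset modulo $P^u$ is well-defined and of order prime to $p$.
Moreover $E^u=P^u\langle h_u\rangle$.

Replacing $u$ by an element of $Eu$ does not change these data, and replacing $u$ by $uh$ conjugates $(P^u,h_u)$ by $h$.
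Conjugating $(P,s)$ by $g\in G$ amounts to replacing $u$ by $gu$.
Replacing $s$ by $s^i$, with $i$ prime to $m$, replaces $h_u$ by $h_u^i$.
Thus $\tilde T(U)(z)\in\tilde T_F(G)$.

The map is visibly multiplicative and commutes with complex conjugation.
Each of its coordinates is a product of at most $|U/H|$ coordinates of $z$, and the coordinate at $(1,1)$ is $z(1,1)^{|U/H|}$.
This gives the degree.
Finally $P^u\langle h_u^{f_u}\rangle=E^u$, so (\ref{marks}) shows that $\tilde T(U)\circ l_H=l_G\circ B(U)$.

(b) We show that $\tilde T(U)([M])=[t_U(M)]$.
As $t_U$ commutes with extension of scalars, we may take $k=F$.
For a $P$-orbit $Y\subseteq U/H$ put $M_Y=\bigotimes_{x\in Y}M_x$.
Then $t_U(M)(P)\cong\bigotimes_YM_Y(P)$, and $s$ permutes the factors.

If an operator $s$ of order prime to $p$ permutes $e$ tensor factors cyclically, then its Brauer character on their product equals that of $s^e$ on one factor.
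To see this, take an eigenbasis of $s^e$ in one factor and its translates in the others; then $s$ acts monomially, and only the fixed lines contribute.
It therefore suffices to prove, for $x=uH$ and $Y=Px$, that the Brauer character of $s^{e_u}$ on $M_Y(P)$ is $[M](P^u,h_u^{f_u})$.

Consider the map
$$\nu:M_x^{P_x}\longrightarrow M_Y^P,\qquad m\mapsto\bigotimes_{c\in P/P_x}cm.$$
A $P_x$-stable basis of $M_x$ gives a $P$-stable basis of $M_Y$, whose fixed elements are the $\nu(b)$ with $b$ a fixed basis element of $M_x$.
If $b$ has coefficient $\lambda$ in $m$, then $\nu(b)$ has coefficient $\lambda^{f_u}$ in $\nu(m)$.
So $\nu$ induces an additive bijection $M_x(P_x)\to M_Y(P)$, semilinear with respect to $\lambda\mapsto\lambda^{f_u}$.

Choose $g\in Ps^{e_u}$ with $gu=uh_u$.
It normalizes $P$ and $P_x$, commutes with $\nu$, and acts on $M_Y(P)$ as $s^{e_u}$ does.
On $M_x(P_x)\cong M(H_u)(P^u/H_u)\cong M(P^u)$ it acts as $h_u$.
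Hence the eigenvalues of $s^{e_u}$ on $M_Y(P)$ are the $f_u$th powers of those of $h_u$ on $M(P^u)$, as required.

(c) Let $a$ and $b$ be classes of trivial source $kH$-modules, and let $d=|U/H|$.
The function $j\mapsto\tilde T(U)(a+jb)$ is polynomial of degree at most $d$, and by (b) it lies in $T_k(G)$ for $j\geq0$.
Its $(d+1)$st difference vanishes, so its value at $-1$ is an integer combination of its values at $0,\dots,d$.
Thus $\tilde T(U)(a-b)\in T_k(G)$.

For uniqueness we argue as in \cite{Carman}.
Let $f$ be multiplicative and agree with $\tilde T(U)$ on $T_F(H)$, and let $j$ be the index of $T_F(H)$ in its ghost ring.
Then $\tilde T(U)(j)f(z)=f(jz)=\tilde T(U)(j)\tilde T(U)(z)$.
All coordinates of $\tilde T(U)(j)$ are nonzero, so $f=\tilde T(U)$.

(d) For $w=(u,v)$ we have $K_w=(H_u)^v$, which is a $p$-group.
It is immediate that $n(w)$ is well-defined and constant on orbits.
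For each $u\in E\backslash U/H$, let $e_v,f_v,h_v$ denote the data attached to $v\in V$ and the pair $(P^u,h_u)$.
By (a), the left side of the formula has the value
$$\prod_{u\in E\backslash U/H}\ \prod_{v\in E^u\backslash V/K}z\big((P^u)^v,h_v^{f_uf_v}\big)$$
at $(P,s)$.
The fibre of $W\to U/H$ over $uH$ is $H_u\backslash V$, on which $E_{uH}$ acts through $E^u/H_u$.
So the elements $w=(u,v)$ in this product represent $E\backslash W/K$.
They satisfy $P^w=(P^u)^v$ and $e_w=e_ue_v$, and we may take $h_w=h_v$.

The $P$-orbit of $wK$ maps onto the $P$-orbit of $uH$, with fibre $H_u\backslash P^uvK/K$.
Since $H_u\trianglelefteq P^u$, all $H_u$-orbits on $P^uvK/K$ have length $n(w)$.
Hence $f_w=f_uf_v/n(w)$, and the factor indexed by $w$ is $(\Psi^{n(w)}z)(P^w,h_w^{f_w})$.
This proves the formula.

(e) Choose $u\in U$ and a prime $q\neq p$ dividing $|H_u|$.
The subgroup $D=H_u\times C_q$ has noncyclic Sylow $q$-subgroups, so it is not of the form $Q\langle t\rangle$ with $(Q,t)\in\mathscr T_p(H\times C_q)$.
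The Burnside ring of a group contains its ghost ring multiplied by the group order.
So some $b\in B(H\times C_q)$ has mark $1+q|H|$ at the conjugates of $D$ and mark 1 elsewhere, and then $b$ and $1$ have the same linearization.
But $(1\times C_q)^{(u,1)}=D$, so by (\ref{marks}) the mark of $B(U')(b)$ at the cyclic group $1\times C_q$ exceeds 1.
Hence $B(U')(b)$ and $B(U')(1)=1$ have different linearizations.
\end{proof}

The factor $C_q$ in the third statement is needed: for $H=C_2$ and $p$ odd the map $l_H$ is an isomorphism, so every $B(U)$ descends.

Clearly $T(U\sqcup U')$ is the pointwise product of $T(U)$ and $T(U')$.
If $U$ is right-free then all $n_i$ equal 1, and we recover the inflation functors of \cite{Carman}.
If $k=\F_p$ then the twists are trivial.
So $T_{\F_p}(-)^\times$ and $O_{\F_p}(-)$ are additive functors on the category spanned by all admissible bisets, with the Brauer construction as deflation.
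Over larger fields no choice of deflation maps avoids the twist.

\begin{proposition}
Suppose that $k\neq\F_p$ and $N=C_p$, or that $k=F$ and $N$ is any nontrivial group.
Then $O_k(-)$ does not extend to a functor on any category of bisets containing the right-free bisets and the deflations from $C\times N$ to $C$ for all cyclic groups $C$.
\end{proposition}

\begin{proof}
In both cases there are a cyclic group $C$ and a homomorphism $\chi:C\to k^\times$ with $\chi^{|N|}\neq\chi$.
As a biset, deflation is left inverse both to inflation and to induction from $C$ to $C\times N$.
But the tensor induction of $\chi$ is the inflation of $\chi^{|N|}$.
Deflating it would give $\chi=\chi^{|N|}$.
\end{proof}

\section{Families of Linear Characters}\label{Families}

Let a group $K$ act on a finite set $Y$.
A \emph{family} on $Y$ is a collection of homomorphisms $\theta_y:K_y\to k^\times$ that is invariant under conjugation by $K$.
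Equivalently, it is a collection of lines indexed by $Y$ and permuted by $K$.
We write $\bigotimes_{y\in Y}\theta_y$ for the character by which $K$ acts on the tensor product of these lines.
It is a product of transfers, one for each orbit, and its value at $g$ is
$$\prod_{y\in\langle g\rangle\backslash Y}\theta_y\big(g^{|\langle g\rangle y|}\big).$$
The construction is multiplicative in the family and commutes with restriction to subgroups.
Given a $K$-map $\pi:Y\to Y'$, we may first take the tensor product over each fibre and then over $Y'$.
In particular, if $\theta$ is a family on $Y'$ and $n:Y\to\Z$ is $K$-invariant, then
\begin{equation}\label{fubini}
\bigotimes_{y\in Y}\theta_{\pi(y)}^{\,n(y)}=\bigotimes_{y'\in Y'}\theta_{y'}^{\,\sum_{\pi(y)=y'}n(y)},
\end{equation}
because permuting the factors of a tensor power of a line acts trivially.

\section{Orthogonal Units}\label{Orth}

Let $B(G,p)^\times$ be the group of $G$-invariant functions $\varepsilon:s_p(G)\to\{\pm1\}$ that restrict, on a Sylow $p$-subgroup $S$, to the marks of an element of $B(S)$.
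This is the unit group of the Burnside ring of the fusion system.
A family $(\varphi_P)$ on the $G$-set $s_p(G)$ is called \emph{coherent} if
$$\varphi_P(x)=\varphi_{P\langle x_p\rangle}(x)\qquad\text{for all }P\in s_p(G)\text{ and }x\in N_G(P).$$
Note that homomorphisms into $k^\times$ are trivial on $p$-elements.
We use the following description; the case of a subfield $k$ follows from that of $F$ by taking Galois fixed points.

\begin{theorem}[Boltje and Carman {\cite[Theorem C]{BC}}]\label{BC}
The orthogonal units of $T_k(G)$ are exactly the functions $(P,s)\mapsto\varepsilon(P)\varphi_P(s)$, where $\varepsilon\in B(G,p)^\times$ and $(\varphi_P)$ is a coherent family with values in $k^\times$.
\end{theorem}

We call $\varepsilon$ the \emph{sign} of the unit, and we regard $B(G,p)^\times$ as a subgroup of $O_k(G)$.
With $N^0_G(P)$ as in the introduction, put
$$A_k(G,P)=\Hom\big(N_G(P)/N_G^0(P),k^\times\big).$$
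Thus $A_k(G,1)=\Hom(G,k^\times)$.
For $P\neq1$ the group $A_k(G,P)$ depends only on the action of $N_G(P)$ on $P/\Phi(P)$.
The next two lemmas explain why these groups appear.

\begin{lemma}\label{minimal}
If $(\varphi_Q)$ is coherent and $\varphi_Q=1$ for all $Q<P$, then $\varphi_P\in A_k(G,P)$.
\end{lemma}

\begin{proof}
Let $x\in N_G(P)$ fix a nonidentity element of $P/\Phi(P)$.
Then so does $y=x_{p'}$.
By Maschke's theorem, $y$ normalizes a maximal subgroup $Q$ of $P$ and acts trivially on $P/Q$.
By coprime action there is an element $g\in C_P(y)$ outside $Q$.
Now $gy$ normalizes $Q$, its $p$-part is $g$, and $Q\langle g\rangle=P$.
Hence $\varphi_P(x)=\varphi_P(gy)=\varphi_Q(gy)=1$.
\end{proof}

\begin{lemma}\label{local}
Let $P$ be a normal $p$-subgroup of a group $N$, and let $\psi\in A_k(N,P)$.
Then
$$\upsilon_{P,\psi}(Q,s)=\begin{cases}\psi(s)&\text{if }P\leq Q,\\1&\text{otherwise}\end{cases}$$
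defines an orthogonal unit of $T_k(N)$.
\end{lemma}

\begin{proof}
By Theorem \ref{BC} we need only check coherence.
Let $x\in N_N(Q)$ and $Q'=Q\langle x_p\rangle$.
There is nothing to prove unless $P\leq Q'$ and $P\not\leq Q$, and then we must show that $\psi(x)=1$.
The element $x_{p'}$ acts trivially on $Q'/Q$, hence on the nontrivial group $P/(P\cap Q)$.
So it has the eigenvalue 1 on $P/\Phi(P)$.
Therefore $x_{p'}\in N^0_N(P)$, and $\psi(x)=\psi(x_{p'})=1$.
\end{proof}

For any $P\in s_p(G)$ and $\psi\in A_k(G,P)$ we can now form the orthogonal unit
$$\upsilon^G_{P,\psi}:=\Ten_{N_G(P)}^G(\upsilon_{P,\psi})\in O_k(G),$$
where $\Ten_N^G$ is $T(U)$ for the $(G,N)$-biset $U=G$.
Let $\mu$ be the M\"obius function of the poset of subgroups of $G$.

\begin{theorem}\label{main}
Let $P$ run over representatives of the conjugacy classes of $p$-subgroups of $G$.
Then the map
$$B(G,p)^\times\times\prod_PA_k(G,P)\longrightarrow O_k(G),\qquad
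\big(\varepsilon,(\psi_P)\big)\mapsto\varepsilon\prod_P\upsilon^G_{P,\psi_P}$$
is an isomorphism.
Extend $(\psi_P)$ by conjugation to a family on $s_p(G)$.
Then the image of $(\varepsilon,(\psi_P))$ has sign $\varepsilon$, and its coherent family $(\varphi_Q)$ satisfies
\begin{equation}\label{inversion}
\varphi_Q=\bigotimes_{R\leq Q}\psi_R,\qquad\qquad
\psi_P=\bigotimes_{\Phi(P)\leq Q\leq P}\varphi_Q^{\,\mu(Q,P)},
\end{equation}
as characters of $N_G(Q)$ and $N_G(P)$ respectively.
\end{theorem}

\begin{proof}
The map is a homomorphism because tensor induction is multiplicative.
We prove the first formula in part (a), the second formula and injectivity in part (b), and surjectivity in part (c).

(a) Fix $P$ and $\psi\in A_k(G,P)$, put $N=N_G(P)$, and let $(Q,s)\in\mathscr T_p(G)$.
For an element $u$ of the $(G,N)$-biset $G$ we have $Q^u=u^{-1}Qu\cap N$.
This contains $P$ exactly when $u$ lies in the $(N_G(Q),N)$-biset $U=\{u\in G:uPu^{-1}\leq Q\}$.
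So by (\ref{ghost}),
$$\upsilon^G_{P,\psi}(Q,s)=\prod_{u\in Q\langle s\rangle\backslash U/N}\psi(h_u^{f_u}).$$
By Theorem \ref{tensor}, the right side is also the value at $(Q,s)$ of $[t_U(\psi)]$, where $\psi$ is viewed as a one-dimensional $kN$-module.
The set $U/N$ is the set of conjugates $R$ of $P$ contained in $Q$, and $t_U(\psi)$ is one-dimensional with character $\bigotimes_R\psi_R$, where $\psi_R$ is the corresponding conjugate of $\psi$.
Thus $\upsilon^G_{P,\psi}$ has trivial sign, and its character at $Q$ is $\bigotimes_R\psi_R$.
Multiplying over all classes gives the first formula.

(b) Apply (\ref{fubini}) to the $N_G(P)$-set of pairs $R\leq Q$ of subgroups of $P$:
$$\bigotimes_{Q\leq P}\varphi_Q^{\,\mu(Q,P)}
=\bigotimes_{R\leq Q\leq P}\psi_R^{\,\mu(Q,P)}
=\bigotimes_{R\leq P}\psi_R^{\,\sum_{R\leq Q\leq P}\mu(Q,P)}=\psi_P.$$
By a theorem of P.~Hall, $\mu(Q,P)=0$ unless $\Phi(P)\leq Q$.
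This is the second formula.
It shows that a unit determines its family $(\psi_P)$, so the map is injective.

(c) By Theorem \ref{BC}, it suffices to obtain each unit $a\neq1$ with trivial sign.
Let $(\varphi_Q)$ be its coherent family, and choose $P$ of least order with $\varphi_P\neq1$.
Lemma \ref{minimal} gives $\varphi_P\in A_k(G,P)$.
By (a), dividing $a$ by $\upsilon^G_{P,\varphi_P}$ makes the characters at the conjugates of $P$ trivial, and otherwise changes only characters at subgroups of larger order.
After finitely many such steps we reach the unit 1.
\end{proof}

We call the $\psi_P$ the \emph{coordinates} of the unit.
Formulas (\ref{ghost}) and (\ref{inversion}) together give the action of every admissible biset in these coordinates, so they determine the functor $O_k(-)$ as well as its values.

\section{The Group of Signs}\label{Signs}

If $p$ is odd, the marks of an element of $B(S)$ are all congruent modulo $p$, so $B(G,p)^\times=\{\pm1\}$.
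In this section we take $p=2$.

For a 2-group $P$, let $\mathscr R(P)$ be the set of Galois conjugacy classes of irreducible complex characters of $P$ with Frobenius--Schur indicator $+1$.
Each real representation $V$ of $P$ gives a unit $\exp(V)\in B(P)^\times$ with marks $(-1)^{\dim V^Q}$, as shown by tom Dieck.
By Tornehave's theorem every unit arises in this way \cite{Tornehave,Yalcin}.
Galois conjugate representations give the same unit.
An irreducible real representation that is not absolutely irreducible has even-dimensional fixed spaces, so it gives the unit 1.
Hence the elements of $\mathscr R(P)$ give generators of $B(P)^\times$.

Bouc \cite{BoucUnits} proved that the rank of $B(P)^\times$ is the number of irreducible rational representations of $P$ whose type is trivial, cyclic of order 2, or dihedral.
These are the ones whose endomorphism algebra is a totally real field, so their number is $|\mathscr R(P)|$.
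Therefore $B(P)^\times$ is a permutation $\F_2\mathrm{Aut}(P)$-module with basis $\mathscr R(P)$.

\begin{theorem}\label{signs}
The group $B(G,2)^\times$ consists of the functions $Q\mapsto(-1)^{\dim V^Q}$, where $V$ is a real representation of $G$.
It is elementary abelian of rank
$$r=\sum_{\sigma=(P_0<\dots<P_n)}(-1)^n\,\big|\mathscr R(P_0)/N_G(\sigma)\big|.$$
Here $\sigma$ runs over the conjugacy classes of nonempty chains in $s_2(G)$, and $N_G(\sigma)=\bigcap_iN_G(P_i)$.
\end{theorem}

\begin{proof}
(a) The functions in the statement lie in $B(G,2)^\times$.
For the converse we use a transfer argument; compare \cite[Proposition 2.6]{RY}.
Let $(-1)^f\in B(G,2)^\times$, with $f:s_2(G)\to\F_2$.
On a Sylow 2-subgroup $S$ this function is $\exp(V)$ for some real representation $V$ of $S$.
The Mackey formula gives
$$f'(Q):=\dim(\Ind_S^GV)^Q\bmod2\ =\sum_{g\in Q\backslash G/S}f(g^{-1}Qg\cap S).$$
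So $f\mapsto f'$ defines an endomorphism of the finite group $B(G,2)^\times$.
If $Q$ is minimal with $f(Q)\neq0$, then $f'(Q)=|(G/S)^Q|\,f(Q)$, and this is nonzero because $|(G/S)^Q|\equiv[G:S]\equiv1\pmod2$.
The endomorphism is therefore injective, hence surjective.
This proves the first assertion.

(b) Let $\mathscr O$ be the category of the $G$-sets $G/P$ with $P\in s_2(G)$.
The functor $\mathscr M:G/P\mapsto B(P)^\times$ is the restriction to $\mathscr O$ of a Mackey functor for $G$ with values in $\F_2$-vector spaces, and its inverse limit is $B(G,2)^\times$.
We use two results on higher limits over $\mathscr O$.
First, a Mackey functor with values in $\Z_{(2)}$-modules has $\varprojlim^i=0$ for all $i>0$ \cite[Proposition 5.14]{JM}.
Second, the higher limits of any contravariant functor $\mathscr M$ from $\mathscr O$ to $\Z_{(2)}$-modules are the cohomology groups of a complex whose term in degree $n$ is $\bigoplus_\sigma\mathscr M(G/P_0)^{N_G(\sigma)}$, summed over the classes of chains $P_0<\dots<P_n$ \cite[Theorem 1.1]{Grodal}.

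So the rank of $B(G,2)^\times$ is the Euler characteristic of this complex.
As $B(P_0)^\times$ is a permutation module on $\mathscr R(P_0)$, the summand indexed by $\sigma$ has dimension $|\mathscr R(P_0)/N_G(\sigma)|$.
\end{proof}

Theorems \ref{main} and \ref{signs} prove (\ref{answer}).
For example, let $G=A_5$ and $p=2$, and write $V_4$ for a Sylow 2-subgroup.
The chains $(1)$, $(C_2)$, $(V_4)$, $(1<C_2)$, $(1<V_4)$, $(C_2<V_4)$, $(1<C_2<V_4)$ give $r=1+2+2-1-1-2+1=2$.
The only nontrivial group $A_F(G,P)$ is $A_F(G,V_4)\cong C_3$.
Hence $O_F(A_5)\cong C_2\times C_2\times C_3$.

\section{Endotrivial Complexes}\label{Endo}

We again let $p$ be any prime.
A bounded complex $C$ of trivial source $kG$-modules is \emph{endotrivial} if $C\otimes C^*$ is homotopy equivalent to $k$.
The homotopy classes of these complexes form a group $\mathcal E_k(G)$, and the alternating sum of the terms defines the Lefschetz homomorphism $\Lambda:\mathcal E_k(G)\to O_k(G)$.
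We need two theorems of Miller.

By \cite{Miller1}, $C$ is endotrivial if and only if the total homology of $C(P)$ is one-dimensional for every $P\in s_p(G)$.
We write $h_C(P)$ for the degree of this homology and $\eta_P$ for its character.
Thus $\Lambda(C)$ has sign $(-1)^{h_C}$ and coherent family $(\eta_P)$.

By \cite{Miller2}, the homomorphism $C\mapsto h_C$ has kernel $\Hom(G,k^\times)$, and its image is the group of Borel--Smith functions.
These are the $G$-invariant functions $h:s_p(G)\to\Z$ that satisfy the following conditions for all $p$-subgroups $A\trianglelefteq B$:
\begin{enumerate}
\item[(i)] if $B/A\cong C_p\times C_p$, then $h(A)-h(B)=\sum_{A<X<B}(h(X)-h(B))$;
\item[(ii)] if $p$ is odd and $|B/A|=p$, then $h(A)-h(B)$ is even;
\item[(iii)] if $B/A\cong C_4$ (respectively $Q_8$) and $X/A$ is its subgroup of order 2, then $h(A)-h(X)$ is divisible by 2 (respectively 4).
\end{enumerate}
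The functions $Q\mapsto\dim V^Q$ of real representations of $G$ are examples.

Put $\kappa=2$ if $p$ is odd and $\kappa=1$ if $p=2$.
For a nontrivial cyclic $p$-subgroup $Z$, let $\chi_Z:N_G(Z)\to\F_p^\times$ be the action on $Z/\Phi(Z)$.
Its kernel is $N^0_G(Z)$, so it generates $A_k(G,Z)$.
We set $d_C(Z)=(h_C(\Phi(Z))-h_C(Z))/\kappa$.

\begin{theorem}\label{lefschetz}
The coordinates of $\Lambda(C)$ are $\psi_1=\eta_1$, $\psi_Z=\chi_Z^{-d_C(Z)}$ for $Z\neq1$ cyclic, and $\psi_P=1$ for $P$ noncyclic.
The image of $\Lambda$ consists of all units whose coordinates at noncyclic subgroups are trivial.
Hence
$$\mathrm{coker}\,\Lambda\ \cong\prod_{P\text{ noncyclic}}\Hom\big(N_G(P)/N^0_G(P),k^\times\big),$$
with $P$ taken up to conjugacy.
The kernel of $\Lambda$ consists of those $C$ for which $h_C$ is even, $\eta_1=1$, and the order of $\chi_Z$ divides $d_C(Z)$ for every nontrivial cyclic $p$-subgroup $Z$.
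\end{theorem}

\begin{proof}
In part (a) we reduce the computation of the coordinates to a normal elementary abelian Sylow $p$-subgroup, and in parts (b) and (c) we carry it out.
The description of the kernel then follows from Theorem \ref{main}.
Part (d) finds the image.
We write $h=h_C$.

(a) Clearly $\psi_1=\eta_1$.
Let $P\neq1$, and let $y\in N_G(P)$ be a $p'$-element.
By (\ref{inversion}), $\psi_P(y)$ depends only on the characters $\eta_Q$ with $\Phi(P)\leq Q\leq P$, restricted to subgroups of $P\langle y\rangle$.
These characters, and the degrees $h(Q)$, are those of the endotrivial complex $C(\Phi(P))$ for the group $P\langle y\rangle/\Phi(P)$.
Also $P$ is cyclic if and only if $P/\Phi(P)$ is.
So we may assume that $G=V\rtimes\langle y\rangle$, where $V=P$ is an $\F_p$-vector space.

(b) For each hyperplane $M$ of $V$, let $\chi_M:N_G(M)\to\F_p^\times$ be the action on $V/M$, and put $a_M=(h(M)-h(V))/\kappa\in\Z$.
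For every subspace $Q$ we have Borel's formula
\begin{equation}\label{borel}
h(Q)=h(V)+\kappa\sum_{M\supseteq Q}a_M.
\end{equation}
Indeed, both sides satisfy (i) and they agree in codimension at most 1, so they agree everywhere by downward induction.

Write $N_G(M)=V\langle y'\rangle$ with $y'\in\langle y\rangle$, and view $k[V/M]$ as the permutation module on the cosets of $M\langle y'\rangle$.
Let $D_M$ be the complex
$$k[V/M]\longrightarrow k\quad(p=2),\qquad\qquad
k[V/M]\otimes\chi_M\longrightarrow k[V/M]\longrightarrow k\quad(p\text{ odd}),$$
with $k$ in degree 0 and the augmentation as last map.
To define the first map for odd $p$, let $J$ be the augmentation ideal.
Since $J/J^2$ has character $\chi_M$, there is a $\chi_M$-eigenvector for $y'$ in $J$ outside $J^2$.
Frobenius reciprocity then gives a map from $k[V/M]\otimes\chi_M$ onto $J$, whose kernel is the socle $\chi_M$.
For every $p$, the homology of $D_M$ is thus $\chi_M$ in degree $\kappa$.
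Moreover $D_M(Q)=D_M$ if $Q\leq M$, and $D_M(Q)=k$ otherwise.

For a $G$-orbit $Y$ of hyperplanes, let $D_Y=\bigotimes_{M\in Y}D_M$ be the tensor induced complex of one of its factors.
Its terms restrict to permutation modules for $V$.
By the K\"unneth formula, $D_Y(Q)$ has one-dimensional homology, in degree $\kappa\,|\{M\in Y:M\supseteq Q\}|$, with character $\bigotimes_{M\in Y,\,M\supseteq Q}\chi_M$.
No signs arise from permuting the factors, since $\kappa$ is even or $p=2$.
So $D_Y$ is endotrivial.

By (\ref{borel}), the product of the $D_Y$ with exponents $a_M$, shifted by $h(V)$, has the same function $h$ as $C$.
It therefore differs from $C$ by a linear character $\lambda$ of $G$, and
\begin{equation}\label{eta}
\eta_Q=\lambda\cdot\bigotimes_{M\supseteq Q}\chi_M^{a_M}.
\end{equation}

(c) Fix $Q\neq1$, and consider the $N_G(Q)$-set of pairs $(Z,M)$, where $Z$ is a line in $Q$ and $M$ is a hyperplane of $V$ not containing $Z$.
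The isomorphism $Z\cong V/M$ shows that $\chi_Z=\chi_M$ on the stabilizer of such a pair.
Each $M\not\supseteq Q$ lies in $p^{\dim Q-1}$ pairs, and $\chi_M^p=\chi_M$.
For each $Z$, formula (\ref{borel}) gives $\sum_{M\not\supseteq Z}a_M=d_C(Z)$.
Using (\ref{eta}) and then (\ref{fubini}) twice, we find that on $N_G(Q)$
$$\eta_1\eta_Q^{-1}=\bigotimes_{M\not\supseteq Q}\chi_M^{a_M}
=\bigotimes_{(Z,M)}\chi_M^{a_M}
=\bigotimes_{Z\leq Q,\ |Z|=p}\chi_Z^{d_C(Z)}.$$
So the first formula of (\ref{inversion}) holds for $(\eta_Q)$ and the family $(\psi_R)$ in the statement.
By Theorem \ref{main}, this family is the family of coordinates.

(d) Tensoring with a linear character changes $\psi_1$ arbitrarily, and leaves the sign and the other coordinates alone.
If $p=2$, then all $\chi_Z$ are trivial, and by Theorem \ref{signs} every sign is $(-1)^h$ for a Borel--Smith function $h$.
This settles the case $p=2$.

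If $p$ is odd, both signs are obtained by shifting.
It remains to realize any $G$-invariant collection of integers $d(Z)$ modulo $p-1$.
Define $a$ on cyclic $p$-subgroups by $a(1)=0$ and $a(Z)=a(\Phi(Z))-d(Z)$.
Let $S$ be a Sylow $p$-subgroup of $G$.
Using an averaging formula that also appears in \cite[Lemma 3.6]{Huang}, put
$$h(Q)=\frac{2|S|}{|Q|}\sum_{1\neq x\in Q}\frac{p\,a(\langle x\rangle)-a(\langle x^p\rangle)}{p-1}
=\frac{2|S|}{|Q|}\sum_{\substack{1\neq Z\leq Q\\Z\text{ cyclic}}}\big(|Z|\,a(Z)-|\Phi(Z)|\,a(\Phi(Z))\big).$$
The second expression shows that $h$ takes even integer values, and that $h(Z)=2|S|a(Z)$ for cyclic $Z$.
The first shows that $h$ satisfies (i), because each element of $B$ outside $A$ lies in exactly one of the $p+1$ intermediate subgroups.
So $h=h_C$ for some endotrivial complex $C$, and $d_C(Z)=|S|\,d(Z)\equiv d(Z)\pmod{p-1}$.
\end{proof}

In particular $\Lambda$ is surjective for every $G$ when $k=\F_2$.
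This was proved in \cite{MM} when the Sylow 2-subgroup is dihedral or its normalizer controls fusion.
For a contrasting example, let $p$ be odd and $G=V\rtimes C_e$, where $C_e\leq\F_p^\times$ acts on the $\F_p$-vector space $V$ by scalars.
Then $O_k(G)$ is the product of $\{\pm1\}$ and one copy of $C_e$ for each subspace of $V$.
The cokernel of $\Lambda$ has one copy of $C_e$ for each subspace of dimension at least 2.

\begin{thebibliography}{99}

\bibitem{BarCar} J.~Barsotti and R.~Carman, \emph{Burnside rings of fusion systems and their unit groups}, arXiv:1909.12783.

\bibitem{BC} R.~Boltje and R.~Carman, \emph{The orthogonal unit group of the trivial source ring}, Algebr. Represent. Theory. Theorem C is also restated in \cite[Section 3]{MM}.

\bibitem{BoucUnits} S.~Bouc, \emph{The functor of units of Burnside rings for $p$-groups}, Comment. Math. Helv. 82 (2007), 583--615.

\bibitem{BoucBook} S.~Bouc, \emph{Biset functors for finite groups}, Lecture Notes in Math. 1990, Springer, 2010.

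\bibitem{BT} S.~Bouc and J.~Th\'evenaz, \emph{The group of endo-permutation modules}, Invent. Math. 139 (2000), 275--349.

\bibitem{Broue} M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985), 401--408.

\bibitem{Carman} R.~Carman, \emph{Unit groups of representation rings and their ghost rings as inflation functors}, arXiv:1611.00848.

\bibitem{Grodal} J.~Grodal, \emph{Higher limits via subgroup complexes}, Ann. of Math. 155 (2002), 405--457.

\bibitem{Huang} X.~Huang, \emph{Fusion-stable endosplit $p$-permutation resolutions}, arXiv:2609.15971.

\bibitem{JM} S.~Jackowski and J.~McClure, \emph{Homotopy decomposition of classifying spaces via elementary abelian subgroups}, Topology 31 (1992), 113--132.

\bibitem{MM} N.~Mazza and S.~K.~Miller, \emph{The Euler characteristic of an endotrivial complex}, arXiv:2508.07404.

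\bibitem{Miller1} S.~K.~Miller, \emph{Endotrivial complexes}, J. Algebra (2024), arXiv:2309.12138.

\bibitem{Miller2} S.~K.~Miller, \emph{The classification of endotrivial complexes}, Adv. Math. (2025).

\bibitem{RY} S.~P.~Reeh and E.~Yal\c{c}\i n, \emph{Representation rings for fusion systems and dimension functions}, Math. Z. 288 (2018), 509--530.

\bibitem{Tornehave} J.~Tornehave, \emph{The unit group for the Burnside ring of a 2-group}, Aarhus Universitet preprint, 1984.

\bibitem{Yalcin} E.~Yal\c{c}\i n, \emph{An induction theorem for the unit groups of Burnside rings of 2-groups}, J. Algebra 289 (2005), 105--127.

\end{thebibliography}

\end{document}
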